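\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}

\title{A Short Proof for Throughput Maximization\\ with Few Processing Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider throughput maximization: given $n$ jobs with release times, deadlines and processing
times, complete as many as possible on time, without preemption, on $m$ identical machines.
Hyatt-Denesik, Rahgoshay and Salavatipour [ISAAC2020] proved that if the processing times take $c$
distinct values, then a $(1-\eps)$-approximation can be found in time
$n^{O(mc^7\eps^{-6})}\log T$, where $T$ is the largest deadline. We give a short, self-contained
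proof of this theorem. Our algorithm is deterministic and has the better running time
$n^{O(c(m+1/\eps))}\log T$. It is a single dynamic program that cuts intervals of time in two. The
analysis rounds the jobs that cross a cut by linear grouping, and places the cuts so that no job
has to be rounded twice.
\end{abstract}

\section{Introduction}
Throughput maximization is one of the basic problems of scheduling with deadlines. The input is a
set $J$ of $n$ jobs and a number $m$ of identical machines. Job $j$ has a release time $r_j$, a
deadline $d_j$ and a processing time $p_j$. To schedule it we must give it one machine for $p_j$
consecutive units of time within $[r_j,d_j]$, and no machine may run two jobs at once. We want to
schedule as many jobs as possible.

This paper is about instances with few distinct processing times. With one processing time and a
fixed number of machines the problem can be solved in polynomial time \cite{BBKT}. With two it is
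NP-hard, even on one machine \cite{EW14}, so it is natural to ask for a polynomial time
approximation scheme (PTAS).

\subsection{Related Works}
For arbitrary processing times, Spieksma \cite{S98} gave a $1/2$-approximation on one machine.
Chuzhoy et al.\ \cite{COR06} obtained the ratio $1-1/e-\eps$, and Im et al.\ \cite{ILM17} went
beyond $1-1/e$. Recently the ratio was raised to $3/4-\eps$ by Armbruster et al.\ \cite{AGTW26},
to $13/17-\eps$ by Tong and Xu \cite{TX26}, and to $11/12-\eps$ by Cherniavskii et al.\
\cite{CKKMOS26}.

The closest work to ours is that of Hyatt-Denesik, Rahgoshay and Salavatipour \cite{HRS20}, who
gave a PTAS for a constant number of machines and of distinct processing times. We know of no other
proof of their theorem. They decompose time by a randomly shifted hierarchy of intervals and
discard two kinds of jobs that cross it badly. They then show, by a long charging argument across
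the levels of the hierarchy, that the ends of the remaining loose windows can be cut off. Their
dynamic program treats tight and loose jobs separately, and at its leaves it calls a second
approximation scheme, which is built on a PTAS for multiple knapsack.

Recursive splitting of time has also been used with resource augmentation, in quasi-polynomial
time. Im et al.\ \cite{ILMT15} obtained a $(1-\eps)$-approximation with speed $1+\eps$ from a
dynamic program whose states are compact sketches of sets of jobs. For unsplittable flow with time
windows, Armbruster et al.\ \cite{AGHTW25} obtained a factor $2+\eps$ by splitting a path at its
middle edge, simplifying tasks whose windows contain that edge by linear grouping, and passing the
rounded tasks to sub-problems.

\subsection{Our Results}
We prove the following theorem.

\begin{theorem}\label{theo:main}
For every $\eps\in(0,1)$, throughput maximization with $m$ identical machines and $c$ distinct
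processing times has a deterministic $(1-\eps)$-approximation algorithm with running time
$n^{O(c(m+1/\eps))}\log T$, where $T$ is the largest deadline.
\end{theorem}

Since $c(m+1/\eps)\le 2mc^7\eps^{-6}$, this contains the main theorem of \cite{HRS20}, whose
running time is $n^{O(mc^7\eps^{-6})}\log T$. The proof needs no random hierarchy, size classes,
charging scheme or auxiliary PTAS, and it treats all values of $m$ at once. The only result it uses
without proof is that a maximum bipartite matching can be found in polynomial time.

The ingredients are not new. From \cite{HRS20} we take slack times, and the plan of a dynamic
program over intervals whose state records the availability of the machines and counts the jobs
handed down from above (see also \cite{ILMT15}). Lemma~\ref{lem:group} is the linear grouping of
Fernandez de la Vega and Lueker \cite{FL81}, applied to windows instead of sizes; its use at the
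cuts of a recursion is close in spirit to \cite{AGHTW25}. Keeping the boundary of a sub-problem
small by cutting it in a balanced way is familiar from algorithms for tree decompositions
\cite{RS95}. Our contribution is to combine these so that each job is rounded at most once while
the state stays bounded, however deep the recursion is.

\section{Preliminaries}
All release times, deadlines and processing times are integers in $[0,T]$, and $T$ need not be
polynomial in $n$. We assume $n,T\ge2$ and $p_j\ge1$ (a job of length zero takes no machine time
and can be set aside). A job started at time $s$ occupies its machine during $[s,s+p_j)$. Let $P$
be the set of the $c$ processing times, let $\opt$ be the optimum value, and put
\[
k=\lceil 1/\eps\rceil,\qquad K=4ck .
\]
Collections of jobs are multisets, and $B+C$ is the disjoint union of $B$ and $C$. The number of
jobs in a schedule $S$ is $|S|$.

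\medskip\noindent
{\bf Outline:} Section~\ref{sec:main} describes the algorithm and proves Theorem~\ref{theo:main}
from one structural lemma. That lemma is proved in Section~\ref{sec:cut}.

\section{Proof of Theorem \ref{theo:main}}\label{sec:main}

\subsection{Overview of the Algorithm}
We would like to cut time in two and solve the two sides separately. The obstacle is the set of
jobs that may start on either side, since there are exponentially many ways to divide it. Seen from
one side, however, these jobs have nested windows. So, after giving up an $\eps$ fraction of them,
we can replace those of each processing time by copies of only $k$ jobs. We call the copies
\emph{guests} of that side. They have a short description, which a dynamic program can enumerate.

Each further cut creates new guests, and we cannot afford to round the old ones again. Instead we
choose the cut well. The window of a guest has at most one end inside the current interval, and we
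cut at the median of these ends. Each side keeps at most half of the ends. The other guests that
reach this side cover all of it, so they differ only in their processing times. Thus $K$ distinct
guests become at most $K/2+c$ on each side, which leaves room for $ck$ new ones.

\subsection{Structure of a Near Optimum Solution}
As in \cite{HRS20}, we first restrict the possible start times.

\begin{definition}[Slack times]
$\Psi$ is the set of all numbers $r_j+\sum_{p\in P}n_p\,p$ with $j\in J$ and
$n_p\in\{0,\dots,n-1\}$ for each $p\in P$.
\end{definition}

\begin{lemma}\label{lem:slack}
We have $|\Psi|\le n^{c+1}$, and some optimum schedule starts all its jobs at times in $\Psi$.
\end{lemma}
\begin{proof}
The bound is immediate. Take an optimum schedule, keep the order of the jobs on each machine, and
start each job as early as possible. A job now starts at its release time or when its predecessor
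ends. So each start time is a release time plus the processing times of at most $n-1$ jobs.
\end{proof}

An \emph{interval} will mean a nonempty set of consecutive elements of $\Psi$. The \emph{window} of
job $j$ is its set of allowed start times, $W_j=\Psi\cap[r_j,d_j-p_j]$. We delete the jobs with
empty windows. From now on a job is just a pair $(p_j,W_j)$ of a processing time and an interval,
and a schedule has to start each of its jobs at a time in its window. By Lemma~\ref{lem:slack} the
optimum is unchanged.

For collections of jobs $B$ and $C$, write $B\preceq C$ if there is an injection from $B$ to $C$
that maps each job $(p,W)$ to a job $(p,W')$ with $W\subseteq W'$. This relation is transitive and
can be tested by bipartite matching. In any schedule, the jobs from $B$ can be replaced by their
images in $C$ without changing machines or start times.

If the window of a job $j$ meets an interval $I$, the \emph{restriction} of $j$ to $I$ is the job
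$(p_j,W_j\cap I)$.

\begin{definition}[Local jobs and guests]
A job of $J$ is \emph{local} to an interval $I$ if its window is contained in $I$. The collection
of these jobs is $J(I)$. A \emph{guest} of $I$ is the restriction to $I$ of a job of $J$ whose
window meets $I$ but is not contained in $I$.
\end{definition}

An interval $I$ has at most $n$ different guests, and the window of each is a prefix or a suffix of
$I$ (possibly all of $I$).

\begin{definition}[Sub-problems]
A \emph{sub-problem} $Q=(I,x,y,F)$ consists of
\begin{itemize}
\item an interval $I$;
\item vectors $x,y\in(\Psi\cup\{\infty\})^m$ with $x_i\le y_i$ for all $i$;
\item a multiset $F$ of guests of $I$ that has at most $K$ distinct members and satisfies
$|J(I)|+|F|\le n$.
\end{itemize}
A \emph{solution} of $Q$ is a schedule of some of the jobs of $J(I)+F$ that uses each machine $i$
only during $[x_i,y_i)$.
\end{definition}

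The whole instance is the sub-problem $Q_0$ with $I=\Psi$, $F=\emptyset$, and $x_i=\min\Psi$,
$y_i=\infty$ for all $i$. All its jobs are local.

\begin{definition}[Splits]
Let $Q=(I,x,y,F)$. Cut $I$ into a nonempty prefix $I_1$ and a nonempty suffix $I_2$, and let $X$
consist of the jobs of $J(I)$ whose windows meet both parts, so that
\[
J(I)=J(I_1)+J(I_2)+X .
\]
Two sub-problems $Q_1=(I_1,x,z,F_1)$ and $Q_2=(I_2,z,y,F_2)$ form a \emph{split} of $Q$ if
$F_1+F_2\preceq F+X$.
\end{definition}

In the analysis we count a local job at a discount, which pays in advance for the one time that it
may be rounded. If a solution $S$ of $Q$ schedules $f$ jobs from $F$ and $\ell$ jobs from $J(I)$,
its \emph{discounted value} is
\[
v(S)=f+(1-\eps)\ell .
\]
The key lemma, proved in Section~\ref{sec:cut}, says that we can always split without losing
discounted value.

\begin{lemma}[Splitting]\label{lem:split}
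Let $S$ be a solution of a sub-problem $Q=(I,x,y,F)$ with $|I|\ge2$. There are a split $Q_1,Q_2$ of
$Q$ and solutions $S_1$ of $Q_1$ and $S_2$ of $Q_2$ such that $v(S_1)+v(S_2)\ge v(S)$.
\end{lemma}

\subsection{Finding a Near Optimum Solution}
The dynamic program stores a solution $A[Q]$ for every sub-problem $Q=(I,x,y,F)$. We fill the table
in increasing order of $|I|$ and return $A[Q_0]$.

If $I=\{s\}$, then every job has to start at time $s$. So each machine runs at most one job, and
machine $i$ can run job $j$ exactly when $x_i\le s$ and $s+p_j\le y_i$. We let $A[Q]$ be a largest
solution, found by bipartite matching.

If $|I|\ge2$, we choose a split $Q_1,Q_2$ of $Q$ that maximizes $|A[Q_1]|+|A[Q_2]|$. (A split
exists: take any cut, $z=x$ and $F_1=F_2=\emptyset$.) To obtain $A[Q]$, we take the union of
$A[Q_1]$ and $A[Q_2]$ and replace the scheduled jobs of $F_1+F_2$ by their images in $F+X$. This is
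a solution of $Q$. Indeed, the two parts use machine $i$ during $[x_i,z_i)$ and $[z_i,y_i)$, which
are disjoint subsets of $[x_i,y_i)$, and the jobs now come from $J(I_1)+J(I_2)+X+F=J(I)+F$, each at
most once.

\begin{lemma}\label{lem:dp}
For every sub-problem $Q$ and every solution $S$ of $Q$ we have $|A[Q]|\ge v(S)$.
\end{lemma}
\begin{proof}
We use induction on $|I|$. If $|I|=1$, then $|A[Q]|\ge|S|\ge v(S)$. Otherwise take
$Q_1,Q_2,S_1,S_2$ from Lemma~\ref{lem:split}. Then
\[
|A[Q]|\ \ge\ |A[Q_1]|+|A[Q_2]|\ \ge\ v(S_1)+v(S_2)\ \ge\ v(S).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
By Lemma~\ref{lem:slack}, $Q_0$ has a solution with $\opt$ jobs. They are all local, so
Lemma~\ref{lem:dp} gives $|A[Q_0]|\ge(1-\eps)\,\opt$.

There are at most $|\Psi|^2$ choices of $I$ and $(|\Psi|+1)^{2m}$ choices of $x,y$. Given $I$, the
multiset $F$ is described by at most $K$ guests and their multiplicities, which gives at most
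$(n+1)^{2K}$ choices. Hence the number of sub-problems is $n^{O(c(m+1/\eps))}$. To fill the table it
is enough to go through all triples $(Q,Q_1,Q_2)$, testing each by one bipartite matching. The only
operations on times are additions and comparisons of integers with $O(\log(nT))$ bits. The total
running time is therefore $n^{O(c(m+1/\eps))}\log T$.
\end{proof}

\section{Cutting an interval: Proof of Lemma \ref{lem:split}}\label{sec:cut}
We start with the rounding step. The \emph{slot} of a scheduled job is the pair formed by its
machine and its start time.

\begin{lemma}[Linear grouping]\label{lem:group}
Let $C$ be a collection of scheduled jobs with equal processing times and nested windows. There is
a collection $C'\preceq C$ with $|C'|\ge(1-\eps)|C|$ that consists of copies of at most $k$ jobs of
$C$ and can be scheduled entirely in distinct slots of $C$.
\end{lemma}
\begin{proof}
We may assume that $M=|C|\ge1$. Number the jobs so that $W_1\supseteq\dots\supseteq W_M$, and let
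$g=\lceil M/k\rceil$. For each $j=1,\dots,M-g+1$, let $j^*$ be the multiple of $g$ among
$j,\dots,j+g-1$. Put a copy of job $j^*$ into $C'$, and give it the slot of job $j+g-1$. We have
\[
W_{j+g-1}\ \subseteq\ W_{j^*}\ \subseteq\ W_j .
\]
By the first inclusion, the copy starts in its window. By the second, mapping this copy to job $j$
shows that $C'\preceq C$. There are at most $M/g\le k$ values of $j^*$, and
$|C|-|C'|=g-1<M/k\le\eps M$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:split}]
We choose the cut, then the vector $z$, and then the guests of the two sides.

\medskip\noindent
{\bf The cut.} A \emph{gap} of an interval is the place between two of its consecutive elements. If
a member of $F$ has window $W\ne I$, then $W$ is a proper prefix or suffix of $I$, so exactly one
gap of $I$ separates $W$ from $I\setminus W$. List these gaps in order of time, with one entry for
each distinct member of $F$ with $W\neq I$. Cut $I$ into $I_1$ and $I_2$ at a median entry of the
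list, or anywhere if the list is empty.

Fix $h\in\{1,2\}$. The list has at most $K$ entries, so at most $K/2$ of them are gaps of $I_h$.
Every other member of $F$ has a window that either misses $I_h$ or contains it. In the second case
its restriction to $I_h$ is $(p,I_h)$ for some $p\in P$. Therefore
\begin{equation}\label{eq:half}
\text{the members of $F$ have at most $K/2+c$ distinct restrictions to $I_h$.}
\end{equation}

\medskip\noindent
{\bf The machines.} Let $z_i$ be the first time in $I_2$ at which $S$ starts a job on machine $i$,
and let $z_i=y_i$ if there is none. Then $x_i\le z_i\le y_i$. On machine $i$, the jobs started in
$I_1$ run within $[x_i,z_i)$ and the jobs started in $I_2$ run within $[z_i,y_i)$.

\medskip\noindent
{\bf The guests.} Let $L_h$, $G_h$ and $X_h$ be the jobs from $J(I_h)$, $F$ and $X$, respectively,
that $S$ starts in $I_h$. These six collections partition the jobs of $S$. Restrict the jobs of
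$G_h$ and $X_h$ to $I_h$. Their start times still lie in their windows. They are now guests of
$I_h$, because each is the restriction of a job of $J$ whose window is not contained in $I_h$. Let
$G'_h$ be the restricted $G_h$.

The restricted windows of $X_1$ are suffixes of $I_1$, and those of $X_2$ are prefixes of $I_2$, so
on each side they are nested. Apply Lemma~\ref{lem:group} to the restricted jobs of $X_h$, once for
each processing time, and let $X'_h$ be the union of the results. It consists of guests of $I_h$,
has at most $ck$ distinct members, and satisfies $|X'_h|\ge(1-\eps)|X_h|$. Put
\[
F_h=G'_h+X'_h,\qquad Q_1=(I_1,x,z,F_1),\qquad Q_2=(I_2,z,y,F_2).
\]

By \eqref{eq:half}, $F_h$ has at most $K/2+c+ck\le K$ distinct members. Since
$F_h\preceq G_h+X_h$, we have $F_1+F_2\preceq F+X$, and also
\[
|J(I_h)|+|F_h|\ \le\ |J(I_h)|+|X|+|F|\ \le\ |J(I)|+|F|\ \le\ n .
\]
So $Q_1$ and $Q_2$ are sub-problems, and they form a split of $Q$.

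Let $S_h$ keep the jobs of $L_h$ and $G'_h$ in their slots from $S$, and run the jobs of $X'_h$ in
the slots given by Lemma~\ref{lem:group}. It uses only slots that $S$ starts in $I_h$, each at most
once and for a job of the same processing time. By the choice of $z$, it is a solution of $Q_h$.
Finally,
\[
v(S_h)=|G_h|+|X'_h|+(1-\eps)|L_h|\ \ge\ |G_h|+(1-\eps)\bigl(|X_h|+|L_h|\bigr),
\]
and the right-hand sides for $h=1$ and $h=2$ add up to $v(S)$.
\end{proof}

\end{document}
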